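\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{ladderlemma}{Ladder lemma}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Links whose representativity equals their bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the links in $S^3$ whose representativity equals their bridge number, solving a problem of Ozawa. They are the closures of explicit spherical braids whose exponents pass a finite arithmetic test. Moreover, every closed surface that realizes the equality is a Heegaard surface in a standard position.
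\end{abstract}

\section{Introduction}\label{S:1}

Let $F\subset S^3$ be a closed connected surface of positive genus that contains a link $L$. Write $r(F,L)$ for the least number of points in which the boundary of a compressing disk for $F$ meets $L$. The \textbf{representativity} of $L$ is
\[r(L)=\max_F\, r(F,L).\]
Ozawa \cite[Theorem 1.2]{oz} proved that
\[r(L)\leq b(L),\]
where $b$ denotes bridge number. This extends Schubert's computation \cite{schubert} of the bridge numbers of torus knots. Representativity also gives lower bounds for distortion, by Pardon \cite{pardon}, and for trunk, by Blair and Ozawa \cite{bo}.

Ozawa observed that torus knots and 2-bridge knots satisfy $r=b$, and he asked for a characterization of all knots that do \cite[Problem 1.5]{oz}. Earlier results restrict the answer within particular families. Algebraic knots have $r\leq 3$, and the only three-strand pretzel knots with $r=3$ are torus knots \cite{ozp}. Non-trivial, non-split alternating links have $r=2$ \cite{kindred}. Here we treat all links.

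In \S\ref{S:21} we associate a link $L_w$ in $n$-bridge position to each \emph{word}
\[w=(\ve_1,p_1,q_1)\;j_1\;(\ve_2,p_2,q_2)\;j_2\;\cdots\;j_{k-1}\;(\ve_k,p_k,q_k)\]
of order $n$. Roughly, $2n$ strands sit at the corners of a polygon. The polygon divides into two $n$-gons, which turn by $p_i$ and $q_i$ steps and rejoin. The whole polygon then turns by $j_i$ steps, and the process repeats. The polygons sweep out a genus $k$ Heegaard surface $F_w\supset L_w$. In \S\ref{S:22} we define \emph{taut} words, in terms of the entries of $w$ alone.

\begin{maintheorem}
Let $n\geq 2$. A link $L$ satisfies $r(L)=b(L)=n$ if and only if it is isotopic to $L_w$ for some taut word $w$ of order $n$.
\end{maintheorem}

Words with $k=1$ give torus links, and words with $n=2$ give 2-bridge links. When $n$ is odd, tautness says that the signs $\ve_i$ alternate and that $k$ explicit periodic graphs have no cycles shorter than $n$ (Corollary \ref{C:odd}). When $n$ is even, every word with all $j_i=n/2$ and all $|p_i-q_i|\geq n$ is taut (Corollary \ref{C:even}). The family is larger than the two classical ones: in \S\ref{S:7} we exhibit hyperbolic knots with $r=b=3$.

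The proof has two halves. First we place a surface realizing the equality in a position of minimal complexity with respect to the bridge spheres. Any departure from the model then produces a compressing disk that meets $L$ too few times. This proves:

\begin{ladderlemma}
If $r(F,L)=b(L)=n\geq 2$, then the pair $(F,L)$ is isotopic to $(F_w,L_w)$ for some word $w$ of order $n$.
\end{ladderlemma}

Second, we show that $r(F_w,L_w)=n$ exactly when $w$ is taut.

The first half starts from Ozawa's Morse position \cite{oz}, which builds on work of Schultens \cite{schultens}. It reorders saddles as Hatcher and Thurston did for 2-bridge knots \cite{ht}. The second half sharpens Ozawa's sufficient condition for large representativity \cite[Lemma 2.3]{oz} to a necessary and sufficient one for the surfaces $F_w$.

\section{Initial setup}\label{S:2}

\subsection{Words and ladder surfaces}\label{S:21}
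Fix $n\geq 2$. A \textbf{word} of order $n$ consists of $k\geq 1$ \textbf{syllables} $(\ve_i,p_i,q_i)\in\{+,-\}\times\Z^2$, separated by integers $j_i$ with $0\leq j_i<n$.

Mark $2n$ equally spaced points on the equator of $S^2$, and call the hemispheres $E^+$ and $E^-$. Call the arcs between marked points \textbf{gaps}, and label them cyclically by $G=\Z/2n$. Let $d$ be the cyclic distance on $G$, and write $|g|=d(g,0)$.

A syllable $(\ve,p,q)$ describes the following movie of marked circles in $S^2$, read from top to bottom.
\begin{enumerate}
\item A saddle splits the equator along an arc in $E^\ve$ from gap $0$ to gap $n$. This gives a circle $A$ through the gaps $0,1,\dots,n$ and a circle $B$ through the gaps $0,-1,\dots,-n$. They bound disjoint disks $D_A,D_B\subset E^\ve$ and cobound an annulus $R$. Identify $R$ with $(\mathbb{R}/n\Z)\times[0,1]$ so that the marked points have half-integer first coordinate, each gap $g$ has coordinate $|g|$, and $E^{-\ve}$ is the complement of a thin band around $\{0\}\times[0,1]$.
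\item The marked points slide along $A$ by $p$ units and along $B$ by $q$ units.
\item A saddle merges $A$ and $B$ along $\{0\}\times[0,1]$, restoring the equator.
\end{enumerate}
Stack the movies for the syllables of $w$. Between syllables $i$ and $i+1$, rotate the sphere so that the bottom gap $g$ of syllable $i$ becomes the top gap $g-j_i$ of syllable $i+1$. Finally, attach a ball at each end. In it, cap off the equator with a disk containing $n$ parallel arcs, which join the marked points in pairs under the reflection $g\mapsto -g$.

The circles trace out the \textbf{ladder surface} $F_w$, which has genus $k$. The marked points trace out the link $L_w\subset F_w$, and $b(L_w)\leq n$. Let $X^\pm$ be the closure of the component of $S^3\setminus F_w$ that contains the hemispheres $E^\pm$.

\subsection{Tables and taut words}\label{S:22}
A \textbf{table} is a symmetric function $\delta:G\times G\to\Z_{\geq0}$ with $\delta\leq d$. A pair $(g,g')$ is a \textbf{shortcut} for $\delta$ if $\delta(g,g')<d(g,g')$. Two basic tables are
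\[\sigma(g,g')=\big||g|-|g'|\big|\qquad\text{and}\qquad\pi=\min\{d,\;n-\sigma\}.\]
Thus $\pi$ is distance in the $2n$-cycle with an added edge of length $0$ from $0$ to $n$. Write $\delta^{j}(g,g')=\delta(g-j,g'-j)$.

Say that tables $\delta,\delta'$ \textbf{clash} if there is a sequence $g_0,g_1,\dots,g_{2m}=g_0$, with $m\geq1$, whose consecutive pairs are alternately shortcuts for $\delta$ and for $\delta'$, and for which
\[\delta(g_0,g_1)+\delta'(g_1,g_2)+\cdots+\delta'(g_{2m-1},g_{2m})<n.\]

For a syllable $(\ve,p,q)$, let $\Lambda$ be the following metric graph. It has two lines, with vertices $a_x$ and $b_x$ ($x\in\Z$) and edges of length $1$. For each $m\in\Z$ it has two \textbf{rungs} of length $0$, namely $a_{mn}b_{mn}$ and $a_{mn+p}b_{mn+q}$. Represent gaps by integers $-n<g\leq n$, and define the top and bottom \textbf{windows} $\tau_m,\beta_m:G\to\Lambda$ by
\[\tau_m(g)=\begin{cases}a_{mn+p+g}&g\geq0,\\ b_{mn+q-g}&g<0,\end{cases}\qquad
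\beta_m(g)=\begin{cases}a_{mn+g}&g\geq0,\\ b_{mn-g}&g<0.\end{cases}\]
Given two input tables $U,V$, enlarge $\Lambda$ as follows. For all $m,g,g'$, add an edge of length $U(g,g')$ from $\tau_m(g)$ to $\tau_m(g')$ and an edge of length $V(g,g')$ from $\beta_m(g)$ to $\beta_m(g')$. Define two output tables:
\begin{itemize}
\item $U'(g,g')$ is the distance from $\tau_0(g)$ to $\tau_0(g')$ without using the edges added to $\tau_0$;
\item $V'(g,g')$ is the distance from $\beta_0(g)$ to $\beta_0(g')$ without using the edges added to $\beta_0$.
\end{itemize}
For a word $w$, the inputs $U_i,V_i$ of the $i^{\text{th}}$ syllable are given by $U_1=V_k=\sigma$ and, for $1\leq i<k$, by
\begin{equation}\label{E:inputs}
(V_i,\;U_{i+1})=\begin{cases}\big(\pi^{j_i},\;\pi^{-j_i}\big)&\text{if }\ve_i\neq\ve_{i+1},\\[2pt]
\big((U'_{i+1})^{j_i},\;(V'_i)^{-j_i}\big)&\text{if }\ve_i=\ve_{i+1}.\end{cases}
\end{equation}
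To solve this system, start with all outputs equal to $d$, and alternately recompute the inputs and the outputs. The entries are non-negative integers and never increase, so the process stabilizes. From now on $U_i,V_i,U_i',V_i'$ denote the stable values.

\begin{definition}\label{D:taut}
The word $w$ is \textbf{taut} if:
\begin{enumerate}
\item[(T1)] $j_i=n/2$ whenever $\ve_i=\ve_{i+1}$;
\item[(T2)] $|p_i-q_i|\geq n$ for $i\in\{1,k\}$, and $|p_i+mn|+|q_i+mn|\geq n$ for $1<i<k$ and all $m\in\Z$;
\item[(T3)] $U_i$ does not clash with $U_i'$ for any $i>1$, and $V_i$ does not clash with $V_i'$ for any $i<k$.
\end{enumerate}
\end{definition}

This is a finite test, even though $\Lambda$ is infinite. A path that strays far enough from its endpoints contains an outward subpath and a returning subpath which translate by opposite multiples of $n$, and both can be deleted.

\subsection{Morse position and minimal complexity}\label{S:23}
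Let $h$ be the standard height function on $S^3$, and let $L\subset F$ be in $n$-bridge position. Say that $(F,L)$ is in \textbf{Morse position} if:
\begin{itemize}
\item $h|_F$ is a Morse function whose saddles miss $L$ and lie at distinct heights;
\item all maxima of $F$ and of $L$ lie above all saddles, and all minima lie below all saddles.
\end{itemize}
Going downward, each saddle is a \textbf{split}, in which one level circle becomes two, or a \textbf{merge}, in which two become one. Call the two circles the \textbf{lobes} of the saddle. The saddle is \textbf{essential} if neither lobe bounds a disk in $F$.

\begin{lemma}[{Ozawa \cite[Lemmas 2.1, 2.2]{oz}}]\label{L:Ozawa}
If $L\subset F$ has an $n$-bridge position, then $(F,L)$ is isotopic to a pair in Morse position with $n$ bridges. If some saddle is inessential, then there is another such position with fewer saddles.
\end{lemma}

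The second sentence is the inductive step in the proof of \cite[Lemma 2.2]{oz}, which cancels an inessential saddle against an extremum of $F$.

Choose one level sphere between each two consecutive saddles, and let $N$ be the total number of circles in which these spheres meet $F$. The \textbf{complexity} of a Morse position is the pair (number of saddles, $N$), ordered lexicographically.

\section{Technical conveniences}\label{S:3}

\subsection{Singular disks}\label{S:31}
The \textbf{cost} of a path or loop in $F$, transverse to $L$, is the number of times it crosses $L$. A loop is \textbf{essential} if it is not null-homotopic in $F$. The next lemma lets us work with non-embedded loops. Its proof is the classical shortest loop argument for planar covers (cf. \cite{maskit}).

\begin{lemma}\label{L:loop}
Let $X$ be the closure of a component of $S^3\setminus F$. If an essential loop of cost $c$ is null-homotopic in $X$, then $r(F,L)\leq c$.
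\end{lemma}
\begin{proof}
Let $\wt F$ be a boundary component of the universal cover of $X$. It is a regular cover of $F$. Any two transverse loops in $\wt F$ cross an even number of times, since both bound in the cover of $X$.

Give $F$ a Riemannian metric in which a collar of $L$ is a flat product of width $\lambda$, and which does not depend on $\lambda$ outside the collar. For large $\lambda$, the given loop is homotopic to one of length less than $(c+1)\lambda$. Since $F$ is compact, $\wt F$ contains a shortest essential loop $\gamma$. It is a simple closed geodesic of length less than $(c+1)\lambda$.

Suppose that a different translate of $\gamma$ meets $\gamma$. Then they cross at least twice. Fix two crossing points, and take the shorter arc between them on each curve. The union of these arcs can be shortened at its corners, so it is null-homotopic. Replacing the longer of the two arcs by the other, and rounding corners, now gives an essential loop shorter than $\gamma$. This is impossible.

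Hence $\gamma$ covers an essential simple closed geodesic $\gamma_0\subset F$. The manifold $X$ is irreducible with non-empty boundary, so $\pi_1X$ is torsion-free, and $\gamma_0$ is null-homotopic in $X$. By Dehn's lemma, $\gamma_0$ bounds a compressing disk. Either $\gamma_0$ is parallel to a component of $L$ and can be pushed off $L$, or it traverses the whole collar each time it meets $L$. So its cost is at most $c$.
\end{proof}

Call a loop in $F$ \textbf{short} if it is essential, is null-homotopic on one side of $F$, and costs less than $n$. By Lemma \ref{L:loop}, $r(F,L)\geq n$ if and only if there is no short loop.

\subsection{Perpendicular diameters}\label{S:32}

\begin{lemma}\label{L:diamond}
Let $n$ be even, and let $\delta,\delta'\geq\pi$ be tables. Then $(\delta')^{\pm n/2}\geq\sigma$, and $\delta$ does not clash with $(\delta')^{\pm n/2}$.
\end{lemma}
\begin{proof}
Put $x(g)=|g|-n/2$ and $y(g)=|g\mp n/2|-n/2$. On each quarter of the cycle $G$ one checks that
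\[|x(g)|+|y(g)|=n/2.\]
At a shortcut $(g,g')$, the table $\delta$ is at least $n-|x(g)|-|x(g')|$. Likewise, at a shortcut the table $(\delta')^{\pm n/2}$ is at least
\[n-|y(g)|-|y(g')|=|x(g)|+|x(g')|\geq\sigma(g,g').\]
Since $d\geq\sigma$, this gives the first claim. In an alternating sequence of $2m$ shortcuts, each term belongs to one shortcut of each kind. The total is therefore at least $2mn-2m(n/2)\geq n$.
\end{proof}

\section{Consequences of minimality}\label{S:4}
Throughout \S\ref{S:4}, assume that $r(F,L)=b(L)=n\geq2$ and that $(F,L)$ is in Morse position with $n$ bridges and minimal complexity. By Lemma \ref{L:Ozawa}, every saddle is essential. Saddles exist because $F$ has positive genus.

\subsection{Level circles}\label{S:41}

\begin{prop}\label{P:chain}
Suppose that a regular level sphere contains at least two essential circles of $F$. Then two of these, $A$ and $B$, each contain $n$ points of $L$. Every other essential circle in that sphere misses $L$ and separates $A$ from $B$.
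\end{prop}
\begin{proof}
Let $\Delta$ be a disk in the sphere bounded by an essential circle, and let $c\subset\Delta$ be an innermost essential circle, possibly $\partial\Delta$. All circles inside $c$ are null-homotopic in $F$, so $c$ is null-homotopic on one side of $F$. By Lemma \ref{L:loop}, $c$ contains at least $n$ points of $L$.

Two disjoint circles bound disjoint disks, and the sphere meets $L$ in $2n$ points. This gives $A$ and $B$, and shows that all other circles miss $L$. Each of the two disks bounded by any other essential circle must then contain $A$ or $B$.
\end{proof}

\begin{prop}\label{P:splitmerge}
If a split is followed immediately by a merge, then the level between them contains exactly two essential circles.
\end{prop}
\begin{proof}
By Proposition \ref{P:chain}, the essential circles at this level form a nested chain from $A$ to $B$, in which consecutive circles cobound annuli. Projecting the two saddles to this level gives arcs $\alpha$ and $\beta$, whose interiors miss $F$. The arc $\alpha$ joins the lobes of the upper saddle, and $\beta$ joins those of the lower. Each arc spans one of the annuli.

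Suppose they span different annuli. After a small perturbation of their endpoints, $\alpha$ and $\beta$ are disjoint. We may then interchange the heights of the two saddles, keeping $L$ vertical. The new intermediate level is obtained from the old one by surgery along both arcs. The arcs join different pairs of circles, so $N$ drops by two. This contradicts minimality.

So $\alpha$ and $\beta$ span the same annulus $R$. Write $\partial R=c_1\cup c_2$. If the chain has more than two circles, we may assume that $c_2$ misses $L$. Join the endpoints of $\alpha$ and $\beta$ on $c_1$ by an arc of cost at most $n/2$. Join their endpoints on $c_2$ by a path in $c_2$, chosen so that the resulting loop is null-homotopic in $R$. All circles of $F$ in the interior of $R$ are null-homotopic in $F$. Hence this loop is null-homotopic in the side of $F$ that contains $\alpha$ and $\beta$.

Now push $\alpha$ up into the upper saddle and $\beta$ down into the lower one. We obtain a loop in $F$ of cost at most $n/2$. It is essential, since it has intersection number $\pm1$ with $c_2$. Thus it is short, contrary to assumption.
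\end{proof}

\subsection{Saddles and caps}\label{S:42}

\begin{prop}\label{P:alternate}
Splits and merges alternate, beginning with a split and ending with a merge. Each lobe contains $n$ points of $L$, and $F$ has exactly one maximum and one minimum.
\end{prop}
\begin{proof}
All level circles above the first saddle are inessential, so this saddle is a split. Similarly, the last saddle is a merge. Each split increases the number of essential circles, and each merge decreases it. This number is therefore largest at a level between a split and a merge, where it equals two by Proposition \ref{P:splitmerge}. It follows that splits and merges alternate, and that the lobes of each saddle are the circles $A$ and $B$ of Proposition \ref{P:chain}.

Follow the circle born at a maximum of $F$ down to the first saddle that involves it. The circle is inessential, so it is not a lobe. Hence it splits into two lobes, and it carries all $2n$ strands of $L$. Only one maximum can have this property. The same argument applies to minima.
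\end{proof}

\begin{prop}\label{P:rainbow}
Each upper bridge of $L$ joins the two lobes of the first saddle, and each lower bridge joins the two lobes of the last saddle.
\end{prop}
\begin{proof}
Above the first saddle, $F$ is a disk that contains the $n$ upper bridges. The saddle splits the boundary of this disk along an arc $\alpha$. Join the endpoints of $\alpha$ by an arc in the disk which crosses once each bridge separating these endpoints, and crosses no other bridge. The union of the two arcs is a loop in $F$ that is isotopic to a lobe. Each lobe bounds a level compressing disk, so this loop costs at least $n$. Hence all $n$ bridges separate the endpoints of $\alpha$. The lower bridges are treated in the same way.
\end{proof}

\section{Short loops on a ladder surface}\label{S:5}
Throughout \S\ref{S:5}, let $w$ be any word of order $n$. Write $(F,L)=(F_w,L_w)$, and fix a side $X=X^\ve$.

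\subsection{Cutting disks}\label{S:51}
Cut $X$ along the following level disks:
\begin{itemize}
\item \textbf{large disks}: one hemisphere $E^\ve$ between each two consecutive syllables;
\item \textbf{small disks}: $D_A$ and $D_B$, halfway through each syllable with $\ve_i=\ve$.
\end{itemize}
Their boundaries are essential in $F$, and cost $2n$ and $n$ respectively. Each syllable with $\ve_i=\ve$ contributes two balls, and each syllable with $\ve_i=-\ve$ contributes a solid torus $R\times I$. In particular, $X$ is a handlebody.

We work in the universal cover $\wt X$, where every lift of a cutting disk separates. A loop in $F$ is null-homotopic in $X$ exactly when it lifts to a loop in $\partial\wt X$.

Sliding along the strands of $L$ deformation retracts the part of $\partial\wt X$ in a lifted piece onto a metric graph. The cost of a path is at least the length of its image, and each edge path is realized with cost equal to its length. The graphs are as follows.
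\begin{enumerate}
\item[(a)] For a ball at the top or bottom of $X$, the surface is an annulus spanned by $n$ strands. The graph is a cycle of length $n$.
\item[(b)] For any other ball, the surface is a pair of pants. The graph is the $2n$-cycle $G$ with an edge of length $0$ from $0$ to $n$, coming from the saddle. Distance is given by $\pi$.
\item[(c)] For the solid torus of a syllable with $1<i<k$, the graph is $\Lambda$. The two lines come from $A\times I$ and $B\times I$, with the coordinates at the bottom of the syllable. The rungs come from the saddles. The windows list the gaps around the lifts of the two adjacent large disks.
\item[(d)] For the solid torus of syllable $1$, with $k>1$, each top window of $\Lambda$ is filled by a lift of the top cap. Crossing a cap from gap $g$ to gap $g'$ costs $\sigma(g,g')$. The graph is obtained from $\Lambda$ by omitting the top rungs and identifying the two lines via $a_{x+p}=b_{x+q}$. Symmetrically, for syllable $k$ we omit the bottom rungs and set $a_x=b_x$.
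\end{enumerate}
If $k=1$, then $L$ is a torus link on $F$. It has algebraic intersection $\pm n$ with the meridian of one side and $\pm(p_1-q_1)$ with that of the other, so
\begin{equation}\label{E:torus}
r(F,L)=\min\{n,|p_1-q_1|\}.
\end{equation}
For the rest of \S\ref{S:5}, assume that $k\geq2$.

For two points of $\partial D\setminus L$, where $D$ is a cutting disk, call the least cost of an arc of $\partial D$ joining them their \textbf{distance}. On a large disk this is $d$. On a small disk it is at most $n/2$.

\begin{lemma}\label{L:geodesic}
If a path in $F$ is homotopic in $F$, relative to its endpoints, into the boundary of a cutting disk, then its cost is at least the distance between its endpoints.
\end{lemma}
\begin{proof}
Let $C$ be the intersection of $F$ with the level sphere containing the disk. Each arc of $L\setminus C$ above $C$ crosses exactly once a copy of the circle $A$ of the first syllable, chosen above $C$. Such an arc cannot cobound a disk in $F$ with an arc of $C$. The same holds below $C$, using the last syllable.

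So $L$ and $C$ form no bigons. In the universal cover of $F$, each lift of a component of $L$ therefore crosses each lift of a component of $C$ at most once. A path between two points on such a lift of $C$ must cross every lift of $L$ that passes between them.
\end{proof}

Let $\wt D$ be a lift of a large disk. To each side of $\wt D$ assign a \textbf{geometric table}. Its value at $(g,g')$ is the least cost of a path in $\partial\wt X$ that joins the gaps $g,g'$ of $\partial\wt D$, stays on that side of $\wt D$, and crosses no lift of a small disk.

\begin{lemma}\label{L:tables}
The geometric table of a side that begins with a ball is $\pi$, in the gap labels of that ball's syllable. If $\ve_i=-\ve$ and $i<k$, then the geometric tables of the large disk below syllable $i$ are $V_i'$ on the side of that syllable and $V_i$ on the other side. Likewise, if $\ve_i=-\ve$ and $i>1$, those of the large disk above syllable $i$ are $U_i'$ and $U_i$.
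\end{lemma}
\begin{proof}
The first claim follows from (b).

A path that leaves a lifted solid torus through a window can return only through the same window. The cheapest such trip is recorded by the geometric table of the far side of the window, or by $\sigma$ if the window is filled by a cap. Hence the geometric tables satisfy the equations of \S\ref{S:22}, including \eqref{E:inputs}. They are at most $d$, and the iteration is monotone, so they are at most the stable tables.

Conversely, we show that each path allowed in the definition of a geometric table costs at least the corresponding stable value. Induct on the number of times it crosses lifted large disks. We may assume that its side begins with a solid torus. Each trip beyond a window has fewer crossings, so it costs at least the stable input value for that window. Replacing these trips by added edges gives a path in the enlarged graph $\Lambda$, whose length is at least the stable output value.
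\end{proof}

\subsection{Loops that cross the cutting disks}\label{S:52}

\begin{prop}\label{P:clash}
Some short loop is null-homotopic in $X$ if and only if one of the graphs \textup{(a)--(d)} has a cycle of length less than $n$, or the two geometric tables of some large disk clash. Moreover, if such a loop exists, then one exists that misses all small disks.
\end{prop}
\begin{proof}
The boundaries of the cutting disks are essential. So a cycle in one of the graphs gives an essential loop in $F$ that is null-homotopic in $X$.

Next, suppose that the tables of $\wt D$ clash. Realizing the shortcuts by paths gives a loop in $\partial\wt X$ of cost less than $n$, made of paths lying alternately on the two sides of $\partial\wt D$. By Lemma \ref{L:geodesic}, none of these paths is homotopic into $\partial\wt D$ relative to its endpoints. Hence the loop is essential, and so it is short.

Conversely, among the short loops that are null-homotopic in $X$, choose one that crosses the boundaries of the cutting disks as few times as possible. Lift it to a loop $\gamma$ in $\partial\wt X$. If there are no crossings, then the image of $\gamma$ in one of the graphs is not null-homotopic, so it contains a cycle of length less than $n$.

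Otherwise $\gamma$ crosses the boundary of a lifted cutting disk $\wt D$. Let $\gamma_1$ be the subpath between any two consecutive crossings of $\partial\wt D$, and let $\gamma_2$ be the rest of $\gamma$. Let $c_1,c_2$ be their costs. Let $\eta\subset\partial\wt D$ be a cheapest arc joining their endpoints, and let $e$ be its cost. Both $\gamma_1\cup\eta$ and $\gamma_2\cup\eta$ are loops in $\partial\wt X$. After a small push, each has fewer crossings than $\gamma$.

If $\gamma_1\cup\eta$ were inessential, then $c_1\geq e$ by Lemma \ref{L:geodesic}. In that case $\gamma_2\cup\eta$ would be short, contrary to minimality. The same holds with the indices exchanged. So both loops are essential, and minimality gives
\[c_1+e\geq n,\qquad c_2+e\geq n,\qquad c_1+c_2<n.\]
It follows that $e>n/2$ and $c_1<e$. The first inequality shows that $\gamma$ crosses no lifted small disk. The second shows that the endpoints of $\gamma_1$ form a shortcut for the geometric table of its side. This applies to every subpath between consecutive crossings of $\partial\wt D$, so the two tables of $\wt D$ clash.
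\end{proof}

\subsection{Loops within one piece}\label{S:53}

\begin{prop}\label{P:piece}
The graphs \textup{(a)} and \textup{(b)} have no cycle of length less than $n$. The graph \textup{(c)} or \textup{(d)} of a syllable has such a cycle if and only if that syllable violates \textup{(T2)}.
\end{prop}
\begin{proof}
The first claim is clear.

In (c), the ends of the rungs cut each line into segments. These fall into two orbits under translation by $n$, and the two lengths sum to $n$. (Where two ends coincide, insert a segment of length $0$.) A cycle of length less than $n$ uses segments from only one orbit on each line. Delete the other orbits. Modulo translation, what remains is a single circle made of two rungs and two segments. The cycle must be a lift of this circle. Up to translation, it uses the rungs $a_0b_0$ and $a_{p+mn}b_{q+mn}$ for some $m$, and so has length $|p+mn|+|q+mn|$. Conversely, $\Lambda$ contains a cycle of this length for every $m$.

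In (d), there is one line and one orbit of rungs, each joining two points at distance $|p-q|$ on the line. The same argument shows that a cycle of length less than $n$ consists of one rung and the segment between its ends. So one exists exactly when $|p-q|<n$.
\end{proof}

\section{Main results}\label{S:6}

\subsection{The characterization}\label{S:61}

\begin{ladderlemma}
If $r(F,L)=b(L)=n\geq 2$, then the pair $(F,L)$ is isotopic to $(F_w,L_w)$ for some word $w$ of order $n$.
\end{ladderlemma}
\begin{proof}
Put $(F,L)$ in a Morse position of minimal complexity. By Proposition \ref{P:alternate}, the levels of $F$ alternate between one circle with $2n$ marked points and two circles with $n$ marked points each.

Each split is along an arc joining opposite gaps. Such an arc is determined up to isotopy by its pair of gaps and by the side of $F$ on which it lies. This determines $\ve_i$ and, for $i>1$, $j_{i-1}$. The following merge is along an arc that spans the annulus $R$ and ends in gaps. An isotopy of $R$ which translates its boundary circles by suitable integers $p_i$ and $q_i$ carries this arc to $\{0\}\times[0,1]$. Finally, the parts of $F$ above and below the saddles are boundary-parallel disks. By Proposition \ref{P:rainbow}, the bridges in each are $n$ disjoint arcs joining the two halves of its boundary, as in \S\ref{S:21}.
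\end{proof}

\begin{theorem}\label{T:taut}
A word $w$ of order $n$ is taut if and only if $r(F_w,L_w)=n$.
\end{theorem}
\begin{proof}
For $k=1$ this is \eqref{E:torus}, so let $k\geq2$. The small disks show that $r(F_w,L_w)\leq n$. Equality holds exactly when there is no short loop. Apply Proposition \ref{P:clash} to both sides of $F_w$.

By Proposition \ref{P:piece}, the graphs (a)--(d) have no cycles of length less than $n$ exactly when (T2) holds. By Lemma \ref{L:tables}, no large disk adjacent to a solid torus has clashing tables exactly when (T3) holds.

A large disk lies between two balls precisely when $\ve_i=\ve_{i+1}=\ve$. Its tables are then $\pi$ and $\pi^{j_i}$. If $j_i=n/2$, they do not clash, by Lemma \ref{L:diamond}. Otherwise $\pi(0,n)=0$ and $\pi^{j_i}(0,n)=n-|n-2j_i|<n$, so they clash. This accounts for (T1).
\end{proof}

\begin{maintheorem}
Let $n\geq 2$. A link $L$ satisfies $r(L)=b(L)=n$ if and only if it is isotopic to $L_w$ for some taut word $w$ of order $n$.
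\end{maintheorem}
\begin{proof}
If $r(L)=b(L)=n$, apply the ladder lemma to a surface realizing $r(L)$. The resulting word is taut by Theorem \ref{T:taut}. Conversely, if $w$ is taut, then Theorem \ref{T:taut} and Ozawa's inequality give
\[n=r(F_w,L_w)\leq r(L_w)\leq b(L_w)\leq n.\qedhere\]
\end{proof}

\subsection{Two simplifications of the test}\label{S:62}
For $1<i<k$, let $\Lambda_i^*$ consist of the two lines of $\Lambda$, with a rung $a_xb_y$ of length $0$ for every
\[(x,y)\in\big\{(0,0),\ (j_i,\,n-j_i),\ (p_i,q_i),\ (p_i+n-j_{i-1},\,q_i+j_{i-1})\big\}+\Z(n,n).\]
For $i=1$, omit the last two families of rungs and identify the lines via $a_{x+p_1}=b_{x+q_1}$. For $i=k$, omit the first two and identify the lines via $a_x=b_x$.

\begin{cor}\label{C:odd}
If $n$ is odd, then the signs of a taut word alternate. For any $n$, a word with $k\geq2$ and alternating signs is taut if and only if no $\Lambda_i^*$ has a cycle of length less than $n$.
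\end{cor}
\begin{proof}
The first claim is (T1). If the signs alternate, then the small disks cut each $X^\pm$ into balls of type (a) and solid tori, each with its adjacent balls attached. Each attached ball adds one rung to every window on its side, so the graph for the $i^{\text{th}}$ solid torus becomes $\Lambda_i^*$. A cycle of length less than $n$ in $\Lambda_i^*$ gives a short loop. Conversely, if there is a short loop, then by Proposition \ref{P:clash} there is one that misses the small disks on its side, and it gives such a cycle.
\end{proof}

\begin{cor}\label{C:even}
Let $n$ be even. If $j_i=n/2$ and $|p_i-q_i|\geq n$ for all $i$, then $w$ is taut, whatever its signs.
\end{cor}
\begin{proof}
Conditions (T1) and (T2) are clear. We claim that for a syllable with $|p-q|\geq n$, inputs $U,V\geq\sigma$ produce outputs $U',V'\geq\pi$. Granting this, Lemma \ref{L:diamond} shows that these inequalities hold throughout the iteration of \S\ref{S:22}, and then that (T3) holds.

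We treat $V'$; the case of $U'$ is symmetric. Put $s=p-q$. The enlarged graph $\Lambda$ has an infinite cyclic cover with lines $\ell_t$, $t\in\Z$, in which even lines cover the $a$-line and odd lines cover the $b$-line. Bottom rungs and windows join $\ell_{2t}$ to $\ell_{2t+1}$, and top ones join $\ell_{2t+1}$ to $\ell_{2t+2}$. Give the vertices with subscript $x$ on $\ell_{2t}\cup\ell_{2t+1}$ the potential $x-ts$. Since $U,V\geq\sigma$, the length of each edge is at least the change in potential along it.

Take a path from $\beta_0(g)$ to $\beta_0(g')$ that avoids the edges added to $\beta_0$. Lift it so that it starts on $\ell_0\cup\ell_1$, and say that it ends on $\ell_{2t}\cup\ell_{2t+1}$. There are three cases.
\begin{itemize}
\item If $t\neq0$, its length is at least $|s|-\sigma(g,g')\geq n-\sigma(g,g')$.
\item If it ends on the line where it began, its length is at least $\sigma(g,g')$, which here equals $d(g,g')$.
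\item Otherwise it passes between $\ell_0$ and $\ell_1$, necessarily at a vertex with potential outside $(0,n)$. Its length is then at least $\min\{|g|+|g'|,\,2n-|g|-|g'|\}=d(g,g')$.
\end{itemize}
In every case the length is at least $\pi(g,g')$.
\end{proof}

For $n=2$ and constant signs, the inequality in Corollary \ref{C:even} is the counterpart of the condition in \cite{ht} that every entry of a continued fraction has absolute value at least $2$.

\section{Conclusion}\label{S:7}
We finish with examples of odd order. Let $n=2j+1\geq3$, and consider
\[w=(+,mn,0)\;j\;(-,m'n,0),\qquad |m|,|m'|\geq2.\]
The syllables do not permute the strands, and the two caps pair them by reflections whose product is rotation by $2j$. Since $\gcd(j,n)=1$, the link $L_w$ is a knot.

The graph $\Lambda_1^*$ is a line with rungs from $ln$ to $(l+m)n$ and from $ln+j$ to $(l+m)n+j+1$, for $l\in\Z$. The ends of the rungs cut each period into two outer segments of length $j$ and a middle segment of length $1$. Without the outer segments, the graph is a disjoint union of lines, and those containing multiples of $n$ contain no other vertices. So every cycle uses at least two outer segments. A cycle with exactly two outer segments and no middle segment would require a chain of rungs from $ln$ to $(l+m+1)n$, which does not exist when $|m|\geq2$. Thus every cycle has length at least $2j+1=n$. The graph $\Lambda_2^*$ is the same, with $m'$ in place of $m$. By Corollary \ref{C:odd},
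\[r(L_w)=b(L_w)=n.\]

These knots are not torus knots. Indeed, $F_w$ meets the knot exterior in an incompressible, $\partial$-incompressible surface with two boundary components. For a torus knot, such a surface is the cabling annulus or a pair of fibers \cite{tsau}. The first would force $F_w$ to be a torus, and the second would force $r(F_w,L_w)\leq2$. The knots are also non-alternating, by \cite{kindred}. When $n=3$, they are not satellites either: a 3-bridge satellite knot is composite \cite{schubert}, and composite knots have representativity $2$ \cite[Corollary 1.9]{oz}. So these 3-bridge knots are hyperbolic \cite{thurston}.

The main theorem lists all links with $r=b$, but with repetitions. We have not determined when two taut words give the same link. An answer would extend the classifications of torus links and of 2-bridge links simultaneously.

\end{document}
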